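\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[Unimodular rows and real forms]{Unimodular rows on the $2$-sphere and real forms of smooth rational varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dubouloz, Freudenburg and Moser-Jauslin that $\Sph^{2}\times\A_{\R}^{2}$ has infinitely many real forms, and of its extension to every dimension $\geq4$. The forms are given by two equations in $\A_{\R}^{6}$, and one $2\times2$ matrix trivializes each of them over $\C$.
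\end{abstract}

\maketitle

\section*{Introduction}

Two real algebraic varieties are called real forms of each other if they become isomorphic after extension of scalars to $\C$. Many familiar varieties have only finitely many real forms up to isomorphism, but Lesieutre \cite{Le18} and Dinh-Oguiso \cite{DO19} showed that finiteness can fail for smooth projective varieties. The first rational example is due to Dubouloz, Freudenburg and Moser-Jauslin. It is built on the sphere $\Sph^{2}=\{x^{2}+y^{2}+z^{2}=1\}\subset\A_{\R}^{3}$:

\begin{thm}[{\cite[Theorem 1]{DFM}}]
\label{thm:main1}
There are infinitely many isomorphism classes of real forms of the smooth rational affine fourfold $\Sph^{2}\times\A_{\R}^{2}$.
\end{thm}

The forms in \cite{DFM} are vector bundles $V_{n}\rightarrow\Sph^{2}$ of rank $2$, obtained by Galois descent from $\mathbb{P}_{\C}^{1}\times\mathbb{P}_{\C}^{1}$. Their complexifications are trivial by a splitting theorem of Murthy \cite{Mu69}. To distinguish them, one shows that an isomorphism between total spaces respects the fibrations, and then applies the comparison of algebraic and topological bundles due to Barge-Ojanguren \cite{BO87}. The same article offers a second route through each step, again starting from the descent construction: a trivialization glued from two charts \cite[Proposition 13]{DFM}, and a computation of the homology at infinity of the real loci \cite[Remark 11]{DFM}.

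Our proof starts instead from the varieties $X_{n}\subset\A_{\R}^{6}$, $n\geq1$, with equations
\[
x^{2}+y^{2}+z^{2}=1,\qquad\mathrm{Re}\bigl((x+iy)^{n}\bigr)\,r+\mathrm{Im}\bigl((x+iy)^{n}\bigr)\,s+zt=0.
\]
Both required properties can be read off from the second equation. Over $\C$, a constant change of variables turns its coefficients into $(x+iy)^{n}$, $(x-iy)^{n}$ and $z$. The first and the last of these already generate the unit ideal, so one variable can be eliminated. Over $\R$, the equation presents the real locus as the pull-back of the tangent bundle of the sphere by a map of degree $n$, and the Euler number $2n$ of this bundle is determined by its total space. The argument uses no descent, no gluing, and no splitting or classification theorem for vector bundles.

Taking products with circles, the same computation gives the second main result of \cite{DFM}, which was proved there with varieties of log-general type and the Iitaka-Fujita cancellation theorem \cite{IF77}:

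\begin{thm}[{\cite[Theorem 2]{DFM}}]
\label{thm:main2}
In each dimension $d\geq4$, some smooth rational real affine variety has infinitely many isomorphism classes of real forms.
\end{thm}

We owe to \cite{DFM} the ideas of using plane bundles on the sphere with trivial complexification and of looking at their topology at infinity. The study of kernels of unimodular rows through their real points goes back at least to Swan \cite{Sw62}; see Fasel \cite{Fa11} for general results on such kernels. Our elimination step is an instance of the classical fact that a row with a proper unimodular subrow can be completed to an invertible matrix \cite[Chapter I]{La06}. What we add is the observation that the rows above reduce both theorems to these elementary facts. Since \cite{DFM}, rational surfaces with infinitely many real forms have been found by Bot \cite{Bo21}, Dinh-Oguiso-Yu \cite{DOY21} and Bot-Dubouloz \cite{BD22}. These works concern other varieties and use different methods.

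The plan is the following. Section 1 fixes conventions and states the three properties of the Euler class that we need. The varieties $X_{n}$ are introduced in Section 2, and Theorem \ref{thm:main1} is proved in Section 3. In Section 4 we compare them with earlier examples and prove Theorem \ref{thm:main2}.

\section{Preliminaries}

\subsection{Real varieties and their real loci}

For a real algebraic variety $X$, we write $X_{\C}$ for its complexification and $X(\R)$ for its set of real points with the Euclidean topology. Isomorphic real varieties have homeomorphic real loci. For $k\geq1$, the unit sphere $\Sph^{k}\subset\A_{\R}^{k+1}$ is a smooth affine variety, rational over $\R$ by stereographic projection. Its real locus is denoted by $S^{k}$.

\subsection{Euler classes of plane bundles}

Cohomology is taken with integer coefficients. An oriented topological real vector bundle $\pi:E\rightarrow B$ of rank $2$ has an Euler class $e(E)\in H^{2}(B)$, with the following standard properties \cite[Property 9.2, Corollary 11.12 and Theorem 12.2]{MS74}:
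\begin{enumerate}
\item[(E1)] $e(f^{*}E)=f^{*}e(E)$ for every continuous map $f:B'\rightarrow B$.
\item[(E2)] $e(TS^{2})=2\omega$, where $\omega$ is the positive generator of $H^{2}(S^{2})\simeq\Z$.
\item[(E3)] If $E_{0}\subset E$ is the complement of the zero section, then the Gysin sequence
\[
H^{0}(B)\xrightarrow{\;\cup\,e(E)\;}H^{2}(B)\xrightarrow{\;\pi^{*}\;}H^{2}(E_{0})
\]
is exact.
\end{enumerate}

For a topological space $M$, let $N(M)\subset H^{2}(M)$ be the subgroup of classes which vanish on the complement of some compact subset, and put
\[
G(M)=H^{2}(M)/N(M).
\]
Homeomorphic spaces have isomorphic groups $G$.

\begin{lem}
\label{lem:invariant}
If $\pi:E\rightarrow B$ is an oriented real vector bundle of rank $2$ on a compact connected manifold, then $G(E)\simeq H^{2}(B)/\Z e(E)$.
\end{lem}

\begin{proof}
Choose a metric on $E$. The closed disc bundles $D_{R}\subset E$ of radius $R>0$ are compact, and every compact subset of $E$ lies in one of them. Each inclusion $E\setminus D_{R}\hookrightarrow E_{0}$ is a homotopy equivalence, as both spaces deformation retract onto the circle bundle of radius $R+1$. So $N(E)$ is the kernel of $H^{2}(E)\rightarrow H^{2}(E_{0})$. By (E3), the isomorphism $\pi^{*}:H^{2}(B)\rightarrow H^{2}(E)$ maps $\Z e(E)$ onto this kernel.
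\end{proof}

\section{Algebraic models of pull-backs of the tangent bundle of the $2$-sphere}

For $n\geq1$, define $a_{n},b_{n}\in\Z[x,y]$ and $g_{n}\in\Z[z]$ by
\[
(x+iy)^{n}=a_{n}+ib_{n}\qquad\textrm{and}\qquad(1-z^{2})^{n}=1-zg_{n}.
\]
On $\Sph^{2}$ we have $a_{n}^{2}+b_{n}^{2}=(x^{2}+y^{2})^{n}=(1-z^{2})^{n}$, that is,
\begin{equation}
a_{n}^{2}+b_{n}^{2}+zg_{n}=1.\label{eq:unimodular}
\end{equation}
Thus the row $F_{n}=(a_{n},b_{n},z)$ is unimodular: its entries generate the unit ideal of the coordinate ring of $\Sph^{2}$.

\begin{notation}
With coordinates $r,s,t$ on $\A_{\R}^{3}$, we set
\[
X_{n}=\{a_{n}r+b_{n}s+zt=0\}\subset\Sph^{2}\times\A_{\R}^{3}.
\]
\end{notation}

By (\ref{eq:unimodular}), $X_{n}$ is the kernel of a surjection from the trivial bundle of rank $3$ onto the trivial line bundle. It is therefore a vector bundle of rank $2$ on $\Sph^{2}$, and in particular a smooth rational real affine fourfold.

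\begin{lem}
\label{lem:euler}
The plane bundle $X_{n}(\R)\rightarrow S^{2}$ has an orientation for which its Euler class is $2n\omega$.
\end{lem}

\begin{proof}
Let $f_{n}=F_{n}/\|F_{n}\|:S^{2}\rightarrow S^{2}$. The fiber of $X_{n}(\R)$ over $p\in S^{2}$ is the plane $f_{n}(p)^{\perp}\subset\R^{3}$, so $X_{n}(\R)=f_{n}^{*}TS^{2}$. By (E1) and (E2), it is enough to see that $f_{n}$ has degree $n$. This map fixes the two poles. Elsewhere, in the coordinates $\theta=\arg(x+iy)$ and $z$, it is given by
\[
(\theta,z)\mapsto\Bigl(n\theta,\ \frac{z}{\sqrt{(1-z^{2})^{n}+z^{2}}}\Bigr).
\]
A point of the equator $\{z=0\}$ has exactly $n$ preimages, all on the equator, and at each of them the Jacobian matrix is $\mathrm{diag}(n,1)$. Each preimage thus has local degree $+1$, and $\deg f_{n}=n$.
\end{proof}

\section{Real forms of $\Sph^{2}\times\A_{\R}^{2}$}

\subsection{Proof of Theorem \ref{thm:main1}}

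We prove the theorem in the following explicit form:

\begin{prop}
\label{prop:forms}
Each $X_{n}$, $n\geq1$, is a real form of $\Sph^{2}\times\A_{\R}^{2}$, and $X_{m}\simeq X_{n}$ only if $m=n$.
\end{prop}

The two assertions follow from Lemma \ref{lem:complex} and Lemma \ref{lem:real} respectively.

\begin{lem}
\label{lem:complex}
For every $n\geq1$, we have $X_{n,\C}\simeq\Sph_{\C}^{2}\times\A_{\C}^{2}$.
\end{lem}

\begin{proof}
Put $u=x+iy$ and $v=x-iy$. In the coordinates $\xi=(r-is)/2$, $\eta=(r+is)/2$ and $t$ on $\A_{\C}^{3}$, the equation of $X_{n,\C}$ reads
\[
u^{n}\xi+v^{n}\eta+zt=0.
\]
Now set
\[
\begin{pmatrix}\xi'\\ t'\end{pmatrix}=\begin{pmatrix}u^{n} & z\\ -g_{n} & v^{n}\end{pmatrix}\begin{pmatrix}\xi\\ t\end{pmatrix}.
\]
The determinant of this matrix is $u^{n}v^{n}+zg_{n}=1$ by (\ref{eq:unimodular}), so $\xi',\eta,t'$ are again fiber coordinates on $\Sph_{\C}^{2}\times\A_{\C}^{3}$. The equation becomes $\xi'=-v^{n}\eta$. Hence $(x,y,z,\eta,t')$ maps $X_{n,\C}$ isomorphically onto $\Sph_{\C}^{2}\times\A_{\C}^{2}$.
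\end{proof}

\begin{lem}
\label{lem:real}
The real loci $X_{n}(\R)$, $n\geq1$, are pairwise non-homeomorphic.
\end{lem}

\begin{proof}
Lemmas \ref{lem:invariant} and \ref{lem:euler} give $G(X_{n}(\R))\simeq\Z/2n\Z$.
\end{proof}

\section{Examples and applications}

\subsection{Comparison with earlier examples}

Nothing in this subsection is used in the proofs.

\begin{example}
The first two members of the family are
\[
X_{1}=\{xr+ys+zt=0\}\qquad\textrm{and}\qquad X_{2}=\{(x^{2}-y^{2})r+2xys+zt=0\},
\]
with $g_{1}=z$ and $g_{2}=2z-z^{3}$. The variety $X_{1}$ is the tangent bundle of $\Sph^{2}$, which Hochster \cite{Ho72} used to show that cancellation fails for real affine varieties. Every $X_{n}$ serves the same purpose. Indeed, $X_{n}\not\simeq\Sph^{2}\times\A_{\R}^{2}$ since $G(S^{2}\times\R^{2})\simeq\Z$. On the other hand, by (\ref{eq:unimodular}) the section $(a_{n},b_{n},g_{n})$ spans a complement to $X_{n}$ in the trivial bundle of rank $3$, so $X_{n}\times\A_{\R}^{1}\simeq\Sph^{2}\times\A_{\R}^{3}$ (compare \cite[Corollary 12]{DFM}).
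\end{example}

\begin{rem}
The real locus of the bundle $V_{m}$ of \cite{DFM} has Euler number $\pm m$. Since an algebraic vector bundle on $\Sph^{2}$ is determined by the associated topological bundle on $S^{2}$ \cite{BO87}, Lemma \ref{lem:euler} shows that $X_{n}\simeq V_{2n}$. So our forms are those of even index in \cite{DFM}. These are the stably trivial ones, which is why one linear equation suffices to define them.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main2}}

The theorem is the case $k=d-4$ of the next statement:

\begin{prop}
Let $k\geq0$. The varieties $X_{n}\times(\Sph^{1})^{k}$, $n\geq1$, are real forms of the smooth rational real affine variety $\Sph^{2}\times\A_{\R}^{2}\times(\Sph^{1})^{k}$, and their real loci are pairwise non-homeomorphic.
\end{prop}

\begin{proof}
They are real forms by Lemma \ref{lem:complex}. Let $T=(S^{1})^{k}$. The real locus $X_{n}(\R)\times T$ is the pull-back of the plane bundle $X_{n}(\R)$ to the compact connected manifold $S^{2}\times T$. By Lemma \ref{lem:euler} and (E1), its Euler class is $(2n\omega,0)$ in the K\"unneth decomposition $H^{2}(S^{2}\times T)=H^{2}(S^{2})\oplus H^{2}(T)$. Lemma \ref{lem:invariant} then gives
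\[
G(X_{n}(\R)\times T)\simeq\Z/2n\Z\oplus H^{2}(T).
\]
Since $H^{2}(T)$ is free, the torsion subgroup has order $2n$, which determines $n$.
\end{proof}

\end{document}
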